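\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bx}{\mathrm{box}}

\begin{document}

\title{Polynomial-Size Simplification of Vietoris-Rips Filtrations Requires Polylogarithmic Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a simplicial complex filtration approximating the Vietoris-Rips filtration of $n$ points within a factor $c$, in the sense of homotopy interleavings, may need $n^{\Omega(\log\log n/\log c)}$ simplices. Polynomial size therefore requires a factor $(\log n)^{\Omega(1)}$. A polylogarithmic factor was known to suffice, and the best lower bound on the factor was $\sqrt2$. The obstruction is a single persistent class, coming from a product of hyperbolic $3$-manifolds, which no small simplicial complex can represent.

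Our bound is sharp, up to a constant in the exponent, for point sets in $\ell_\infty^{O(\log n)}$. We also determine the corresponding trade-off for subcomplexes of Euclidean Vietoris-Rips complexes in unrestricted dimension.
\end{abstract}

\section{Introduction}

The Vietoris-Rips filtration of a metric space with $n$ points ends in a simplex with $2^n-1$ faces, so it has to be simplified before it can be used. M\'emoli and Okutan \cite{MO} do this by deleting vertices, and they bound the error in an interleaving distance defined at the level of complexes. Sheehy \cite{S} showed that bounded doubling dimension allows linear size with multiplicative error $1+\epsilon$. The question behind these methods is how large a simplification with a given error must be.

For arbitrary metric spaces, Choudhary, Kerber and Raghvendra \cite{CKR19} obtained polynomial size with an approximation factor that is polylogarithmic in $n$. Chubet, Raghvendra and Sheehy \cite{CRS} recently gave constant factors with size bounds for each skeleton of fixed dimension. In the other direction, McCabe \cite{McC} proved that factors below $\sqrt2$ force exponential size and that each constant factor forces superlinear size. He asked whether some constant factor permits polynomial total size. An earlier superpolynomial bound, for \v{C}ech filtrations, needs the factor to tend to $1$ \cite{CKR19}. Thus the best factor compatible with polynomial size was known only to lie between $\sqrt2$ and a power of $\log n$.

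In this paper we show that a power of $\log n$ is necessary. The lower bounds of \cite{CKR19,McC} count homology classes. We instead exhibit one long-lived class which is expensive to represent. It is the fundamental class of a product of $m$ hyperbolic $3$-manifolds. For a fixed approximation factor, $2^{O(m)}$ sample points are enough to see this class, but every simplicial complex that maps onto it has $m^{\Omega(m)}$ simplices.

\smallskip
\noindent
\textbf{Contributions and structure of the paper.}
In Section \ref{sec:approx} we recall the notion of a $c$-approximation, which is the one used in \cite{McC}. The approximating complexes may have arbitrary vertex sets and need not be subcomplexes of the Vietoris-Rips complex. Write $\ell_\infty^d$ for $\R^d$ with the maximum norm. Our main result is the following.

\begin{theorem}[Lower bound]\label{thm:main}
There is a constant $C\geq4$ with the following property. Let $c\geq1$, and let $m\geq1$ and $n\geq(Cc^2)^{3m}$ be integers. Then there is an $n$-point set $M\subset\ell_\infty^{6m}$ such that, for every $c$-approximation $Y^*$ of $\VR^*(M)$, the complex $Y^{1/c}$ has at least
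\[
n\left(\frac{\sqrt m}{Cc^2}\right)^{3m}
\]
simplices of dimension $3m$.
\end{theorem}

The proof is given in Section \ref{sec:lower}, using a volume estimate from Section \ref{sec:straight}. The theorem shows that in $\ell_\infty^d$ one needs $d^{\Omega(d)}$ simplices per point, even if the factor is allowed to be $d^{1/4-\epsilon}$. This matches the dependence on $d$ of the simplicial construction in \cite{CKR21}, which has size $n2^{O(d\log d)}$.

Let $S(n,c)$ be the least number $S$ such that every $n$-point metric space has a $c$-approximation which is a filtration with at most $S$ simplices. Define $S_\infty(n,c)$ in the same way for $n$-point subsets of $\ell_\infty^{\lceil\log_2n\rceil}$.

\begin{theorem}[Size against distortion]\label{thm:trade}\leavevmode
\begin{enumerate}
\item Uniformly for $1\leq c\leq\log n$,
\[
S(n,c)\geq S_\infty(n,c)\geq n^{(1-o(1))\frac{\log\log n}{4\log(Cc)}}.
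\]
\item For all $c\geq6$ and all large $n$, with absolute implied constants,
\[
S_\infty(n,c)=n^{\Theta\left(1+\frac{\log\log n}{\log c}\right)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Polynomial size]\label{cor:poly}
Fix $a\geq1$. If $S(n,c)\leq n^a$, then $c\geq(\log n)^{1/(4a)-o(1)}$. Conversely, $S(n,\log n)\leq n^{O(1)}$.
\end{corollary}

Hence the best factor compatible with polynomial size is $(\log n)^{\Theta(1)}$, and the answer to McCabe's question is negative. The upper bounds are proved in Section \ref{sec:upper} by adding a random shift to the grid construction of \cite{CKR21}. The second half of the corollary is essentially the result of \cite{CKR19}. We reprove it for homotopy interleavings and with no assumption on the spread.

In Section \ref{sec:euclid} we turn to simplifications that only delete simplices, as in \cite{MO}. For these the obstruction is already present in Euclidean space. Let $E(n,t)$ be the least number $S$ with the following property: for every $n$-point subset $M$ of a Euclidean space of any dimension and every $r\geq0$, the inclusion $\VR^r(M)\to\VR^{tr}(M)$ is homotopic to a map into a subcomplex with at most $S$ simplices.

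\begin{theorem}[Euclidean subcomplexes]\label{thm:euclid}
For all $t\geq200$ and all large $n$, with absolute implied constants,
\[
E(n,t)=n^{\Theta\left(1+\frac{\log\log n}{\log t}\right)}.
\]
\end{theorem}

Bounding a number of simplices by hyperbolic volume is an idea of Thurston and Gromov \cite{T,G}. Smith \cite{Sm} applied hyperbolic volume to triangulations of cubes, and Avramidi and Delzant \cite{AD} discuss manifolds which need many simplices but few cells. Our volume estimate adapts the barycenter method of Besson, Courtois and Gallot \cite{BCG}, used for products by Connell and Farb \cite{CF} and for straightening by Lafont and Schmidt \cite{LS}. We include an elementary proof because we need to know how the estimate depends on the dimension. We are not aware of an earlier use of these ideas for sparse filtrations.

The results have two limits. First, the lower bound concerns simplicial complexes and degrees that grow with $n$. It does not bound the size of a barcode or of a cubical model; see Remark \ref{rem:cubical}. Second, for arbitrary metric spaces we do not determine the exponent of $\log n$ in Corollary \ref{cor:poly}, or the order of $S(n,c)$ for constant $c\geq\sqrt2$.

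\section{Approximations and the classes they carry}\label{sec:approx}

For a finite metric space $M$, let $\VR^r(M)$ be the complex of non-empty subsets of diameter at most $r$. We identify a complex with its geometric realization. Homology is taken over a fixed, arbitrary field.

\subsection{Approximations}

A \emph{tower} $Y^*$ is a family $(Y^r)_{r\geq0}$ of finite simplicial complexes with compatible simplicial maps $Y^r\to Y^s$ for $r\leq s$. It is a \emph{filtration} if these maps are inclusions.

Two diagrams of spaces $A^*,B^*$ indexed by $[0,\infty)$ are \emph{weakly equivalent} if they are joined by a zigzag of natural maps which are homotopy equivalences at each index. They are \emph{$c$-interleaved} if there are natural maps $A^r\to B^{cr}$ and $B^r\to A^{cr}$ whose composites in either order are the structure maps.

\begin{definition}[Approximation \cite{BL,McC}]
A tower $Y^*$ is a \emph{$c$-approximation} of $\VR^*(M)$ if $Y^*$ and $\VR^*(M)$ are weakly equivalent, respectively, to two $c$-interleaved diagrams.
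\end{definition}

\begin{remark}[Nested filtrations]\label{rem:nested}
Suppose that $Z^*$ is a filtration with $\VR^{\lambda r}(M)\subseteq Z^r\subseteq\VR^{\lambda tr}(M)$ for all $r$, and that $Y^*$ is weakly equivalent to $Z^*$. Then $r\mapsto Y^{r/(\lambda\sqrt t)}$ is a $\sqrt t$-approximation of $\VR^*(M)$.
\end{remark}

Our lower bounds use only the following, much weaker, property of a single complex.

\begin{definition}[Carrying]
A finite simplicial complex $K$ \emph{carries $M$ from $r$ to $s$} if there is a continuous map $\phi:K\to\VR^s(M)$ such that the image of $\phi_*$ contains the image of $H_*(\VR^r(M))\to H_*(\VR^s(M))$.
\end{definition}

\begin{lemma}\label{lem:carry}
If $Y^*$ is a $c$-approximation of $\VR^*(M)$, then $Y^{cr}$ carries $M$ from $r$ to $c^2r$.
\end{lemma}
\begin{proof}
A zigzag as above yields homotopy equivalences at each index which commute with the structure maps up to homotopy. Composing them with the interleaving maps, we see that the inclusion $\VR^r(M)\to\VR^{c^2r}(M)$ is homotopic to a map that factors through $Y^{cr}$.
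\end{proof}

\begin{remark}[Distant pieces]\label{rem:pieces}
Let $M$ be the union of sets $M_1,\dots,M_q$ at mutual distances greater than $s$, and let $K$ carry $M$ from $r$ to $s$. Each $K_j=\phi^{-1}(\VR^s(M_j))$ is a union of components of $K$. The $K_j$ are disjoint, and $K_j$ carries $M_j$ from $r$ to $s$, because all the homology groups involved split as direct sums over $j$.
\end{remark}

\subsection{Samples of a manifold}

The next lemma is a standard argument in the spirit of \cite{H}.

\begin{lemma}\label{lem:sample}
Let $V$ be a closed connected orientable $D$-manifold in a finite-dimensional normed space, and let $\pi$ retract the closed $s$-neighborhood of $V$ onto $V$. Let $2\delta\leq s$, and let $F\subset V$ be a finite set whose open $\delta$-balls cover $V$. Let $\ell$ be the map from $\VR^s(F)$ to the normed space which is linear on simplices and fixes $F$. If $\phi:K\to\VR^s(F)$ carries $F$ from $2\delta$ to $s$, then $\pi\ell\phi:K\to V$ is non-zero on $H_D$.
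\end{lemma}
\begin{proof}
A point in the convex hull of a simplex of $\VR^s(F)$ is within $s$ of each of its vertices, so $\pi\ell$ is defined. A partition of unity subordinate to the $\delta$-balls gives a map $\alpha:V\to\VR^{2\delta}(F)$, and $\ell\alpha(y)$ is within $\delta$ of $y$ for each $y\in V$. Applying $\pi$ to the segment between these two points shows that $\pi\ell\alpha$ is homotopic to the identity. The class $\alpha_*[V]\in H_D(\VR^s(F))$ lies in the image of $\phi_*$, and $(\pi\ell)_*$ sends it to $[V]\neq0$.
\end{proof}

\begin{lemma}[Counting by volume]\label{lem:count}
Let $V$ be a closed connected Riemannian $D$-manifold, and let $g:K\to V$ be non-zero on $H_D$. Suppose that the image of each $D$-simplex has volume at most $v$, and that the images of simplices of smaller dimension have volume zero. Then $K$ has at least $\vol(V)/v$ simplices of dimension $D$.
\end{lemma}
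\begin{proof}
The restriction of $g$ to the $D$-skeleton is still non-zero on $H_D$. It is surjective, since $H_D(V\setminus\{y\})=0$ for each $y\in V$.
\end{proof}

\section{Straightening in a product of hyperbolic manifolds}\label{sec:straight}

Fix a closed connected orientable hyperbolic $3$-manifold $N$, for example the Seifert-Weber space. This section proves the following statement.

\begin{proposition}\label{prop:volume}
Put $\kappa=\frac{3}{2\pi e}(\vol(N)/12)^{2/3}$. If $K$ is a finite simplicial complex and a continuous map $f:K\to N^m$ is non-zero on $H_{3m}$, then $K$ has at least $(\kappa m)^{3m/2}$ simplices of dimension $3m$.
\end{proposition}

Nothing is assumed about the diameters of the images of simplices. Negative curvature lets us deform $f$ so that these images have small volume, however long they are.

\subsection{Barycenters in $\HH^3$}

Let $\Delta^k$ be the part of the unit sphere $S^k\subset\R^{k+1}$ where all coordinates are non-negative, with the spherical metric. We identify it with the standard simplex by $(a_i)\mapsto(a_i^2)$.

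For $x\in\HH^3$ put $u_x(y)=\cosh d(x,y)$. In the hyperboloid model $u_x$ is the restriction of a linear function. Hence it is smooth and its Hessian is $u_xI$. Writing $w_x=\nabla\log u_x$, we get
\begin{equation}\label{eq:hess}
|w_x(y)|=\tanh d(x,y)<1,\qquad \nabla^2\log u_x=I-w_x\otimes w_x .
\end{equation}
In particular $\log u_x$ is proper and has positive definite Hessian.

\begin{definition}[Barycenter]
Given $x_0,\dots,x_k\in\HH^3$ and $a\in S^k$, let $y(a)$ be the unique minimum point of $\sum_ia_i^2\log u_{x_i}$.
\end{definition}

By the implicit function theorem, $y(a)$ is smooth in $a$. It is equivariant under isometries, it does not depend on the order of the pairs $(x_i,a_i)$, and it does not depend on $x_i$ when $a_i=0$.

\begin{lemma}[Jacobian]\label{lem:jac}
The differential $A:T_aS^k\to T_{y(a)}\HH^3$ of $y$ satisfies $\sqrt{\det(AA^T)}\leq12$.
\end{lemma}
\begin{proof}
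Write $w_i=w_{x_i}(y(a))$, and define
\[
W\xi=\sum_ia_i\xi_iw_i\quad(\xi\in\R^{k+1}),\qquad H=WW^T=\sum_ia_i^2\,w_i\otimes w_i .
\]
The minimum is characterized by $\sum_ia_i^2w_i=0$, that is, by $Wa=0$. Differentiating this equation in a tangent direction $\xi$ and using \eqref{eq:hess} gives $(I-H)A\xi=-2W\xi$. Since $W$ vanishes on the normal direction $a$,
\[
AA^T=4(I-H)^{-1}H(I-H)^{-1}.
\]
Let $h_1\geq h_2\geq h_3\geq0$ be the eigenvalues of $H$. Their sum is less than $1$ by \eqref{eq:hess}. Therefore $h_2<1/2$, $h_3<1/3$ and $1-h_1>h_2+h_3\geq2\sqrt{h_2h_3}$. It follows that
\[
\sqrt{\det(AA^T)}=8\sqrt{h_1}\cdot\frac{\sqrt{h_2h_3}}{1-h_1}\cdot\frac1{(1-h_2)(1-h_3)}\leq8\cdot\frac12\cdot3=12 .\qedhere
\]
\end{proof}

\subsection{The volume of a straight simplex}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Let $\sigma\cong\Delta^k$ be a simplex of $K$. Lift $f|_\sigma$ to a map $\tilde f_\sigma:\sigma\to(\HH^3)^m$. Define $\tilde g_\sigma:\sigma\to(\HH^3)^m$ by taking, in each of the $m$ factors, the barycenter of the images of the vertices under $\tilde f_\sigma$.

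By equivariance, the projection of $\tilde g_\sigma$ to $N^m$ does not depend on the lift. The construction is compatible with passing to faces, so these projections form a continuous map $g:K\to N^m$. The constant-speed geodesic homotopies from $\tilde f_\sigma$ to $\tilde g_\sigma$ are also equivariant and compatible with faces. Thus $g$ is homotopic to $f$.

Put $D=3m$. The map $g$ is smooth on each $\Delta^k$, so simplices of dimension less than $D$ have images of volume zero. On a $D$-simplex, in orthonormal frames, the differential of $g$ is a square matrix $J$ made of $m$ blocks $A_1,\dots,A_m$ of three rows each. The determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks (Fischer's inequality). Applied to $JJ^T$, together with Lemma \ref{lem:jac}, this gives
\[
|\det J|\leq\prod_{j=1}^m\sqrt{\det(A_jA_j^T)}\leq12^m .
\]
The unit ball of $\R^j$ has volume at most $(2\pi e/j)^{j/2}$. Since $D\geq3$, we obtain
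\[
\vol(\Delta^D)=\frac{\vol(S^D)}{2^{D+1}}\leq\frac{D+1}{2^{D+1}}\left(\frac{2\pi e}{D+1}\right)^{(D+1)/2}\leq\left(\frac{2\pi e}{D}\right)^{D/2}.
\]
So the image of each $D$-simplex has volume at most $12^m(2\pi e/3m)^{3m/2}$. Lemma \ref{lem:count}, with $\vol(N^m)=\vol(N)^m$, finishes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

Embed $N$ smoothly in $\ell_\infty^6$, using Whitney's theorem. By the tubular neighborhood theorem we may rescale the embedding so that the closed $1$-neighborhood $U$ of $N$ retracts onto $N$. Since $N$ is a compact $3$-manifold, there is a constant $C_0$ such that for each $\delta\in(0,1]$ it is covered by at most $C_0\delta^{-3}$ open $\delta$-balls with centers in $N$.

The maximum norm is useful here because both properties pass to products without loss. The closed $1$-neighborhood of $N^m\subset\ell_\infty^{6m}$ is $U^m$, which retracts onto $N^m$. A product of $\delta$-balls is a $\delta$-ball.

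\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C_1=2C_0^{1/3}$ and $C=\max(4,C_1,2C_1/\sqrt\kappa)$. Let $\delta=1/(2c^2)$, let $F\subset N$ be a set of centers as above, and let $M_0=F^m$. Then
\[
|M_0|\leq(8C_0c^6)^m=(C_1c^2)^{3m}\leq n .
\]
Suppose that $K$ carries $M_0$ from $1/c^2$ to $1$. By Lemma \ref{lem:sample} there is a map $K\to N^m$ which is non-zero on $H_{3m}$. By Proposition \ref{prop:volume}, $K$ has at least $(\kappa m)^{3m/2}$ simplices of dimension $3m$.

Let $q=\lfloor n/|M_0|\rfloor\geq n/(2|M_0|)$. Form $M$ from $q$ translates of $M_0$ and $n-q|M_0|$ single points, with all these pieces at mutual distances greater than $1$. If $Y^*$ is a $c$-approximation of $\VR^*(M)$, then $Y^{1/c}$ carries $M$ from $1/c^2$ to $1$ by Lemma \ref{lem:carry}. By Remark \ref{rem:pieces} it contains $q$ disjoint subcomplexes, each carrying a copy of $M_0$. Its number of $3m$-simplices is therefore at least
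\[
q(\kappa m)^{3m/2}\geq\frac n2\left(\frac{\sqrt{\kappa m}}{C_1c^2}\right)^{3m}\geq n\left(\frac{\sqrt m}{Cc^2}\right)^{3m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trade}(1)]
Take
\[
m=\left\lfloor\frac{\log n}{3\log(Cc^2)}\right\rfloor .
\]
Since $C\geq4$, we have $6m\leq\log_2n$. Since $c\leq\log n$, we have $m\to\infty$ and $\log m=(1-o(1))\log\log n$, uniformly in $c$. As $(Cc^2)^{3m}\leq n$, Theorem \ref{thm:main} gives $S_\infty(n,c)\geq m^{3m/2}$. Finally,
\[
\frac32m\log m=(1-o(1))\frac{\log n\,\log\log n}{2\log(Cc^2)}\geq(1-o(1))\frac{\log n\,\log\log n}{4\log(Cc)} .\qedhere
\]
\end{proof}

\begin{remark}[Other notions of simplification]
The proof applies to every complex which carries $M$ from $1/c^2$ to $1$. For instance, let $d_{\mathrm I}^{\mathrm F}$ be the distance of \cite{MO}, and suppose that $d_{\mathrm I}^{\mathrm F}(\VR^*(M),Y^*)<1/4$. Then there are simplicial maps $\VR^{1/2}(M)\to Y^{3/4}\to\VR^1(M)$ whose composite is joined to the inclusion by a chain of contiguous maps. So the bound for $c=\sqrt2$ holds for $Y^{3/4}$. The proof also shows that every cycle representing the class of $N^m$ in $\VR^1(M_0)$ has at least $(\kappa m)^{3m/2}$ simplices in its support.
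\end{remark}

\begin{remark}[Simplices against cubes]\label{rem:cubical}
The persistent homology of the Vietoris-Rips filtration of $n$ points in $\ell_\infty^d$ can be approximated within a factor $2$ by a tower of cubical complexes with $n2^{O(d)}$ cells \cite{CKR21}. For $d=\lceil\log_2n\rceil$ this is polynomial in $n$. So for $c\geq2$ no count of persistent homology classes could give a superpolynomial bound on $S_\infty(n,c)$. For these spaces, simplicial approximations are superpolynomially larger than cubical ones at every constant factor $c\geq2$.
\end{remark}

\section{A matching construction}\label{sec:upper}

We write $\Delta(P)$ for the order complex of a poset $P$. We use the standard fact that order-preserving maps $\varphi\leq\psi$ induce homotopic maps of order complexes, by a homotopy that is stationary on the subposet where they agree.

\begin{lemma}\label{lem:tail}
Consider $d$ independent events, each of probability at most $p\leq1/2$, and let $q\geq1$. The probability that more than $(d+\log_2q)/\log_2(1/p)$ of them occur is less than $1/q$.
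\end{lemma}
\begin{proof}
If $k$ is the least integer exceeding this threshold, the probability is at most $\binom dkp^k\leq2^dp^k<1/q$.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $M\subset\ell_\infty^d$ have $n\geq2$ points, let $b\geq4$ be an integer, and put
\[
h=\frac{d+3\log_2n}{\log_2(b/2)} .
\]
There is a filtration $Z^*$ with $\VR^r(M)\subseteq Z^r\subseteq\VR^{2b^2r}(M)$ for all $r$ which is weakly equivalent to a filtration with at most $2n^4(2h+4)^{2h}$ simplices.
\end{proposition}
\begin{proof}
\textbf{Grids.} Let $0=r_0<r_1<\dots<r_L$ be the distances occurring in $M$, so that $L\leq\binom n2$. For $s\geq1$ let $w_s$ be the integer power of $b$ with $br_s\leq w_s<b^2r_s$. Choose $z$ uniformly in $[0,w_L)^d$. The $s$-th grid consists of the half-open cubes $z+w_s(v+[0,1)^d)$ with $v\in\mathbb Z^d$. Each grid refines the next one.

For a bounded non-empty set $B$, let $\bx_s(B)$ be the smallest product of intervals which contains $B$ and is a union of cubes of the $s$-th grid. For $x\in M$ let
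\[
Q_s(x)=\bx_s\big(x+[-r_s,r_s]^d\big).
\]
Each side of $Q_s(x)$ has length $w_s$ or $2w_s$. The second case has probability $2r_s/w_s\leq2/b$, independently for the $d$ coordinates. There are fewer than $n^3$ pairs $(x,s)$. By Lemma \ref{lem:tail} we can fix $z$ so that each $Q_s(x)$ has at most $h$ long sides.

\textbf{The filtration $Z^*$.} Let $Z_0$ be the discrete complex on $M$. For $s\geq1$ let $Z_s$ consist of the non-empty subsets of $M$ that lie in some $Q_s(x)$. Then $Z_s\subseteq Z_{s+1}$, and for $s\geq 1$
\[
\VR^{r_s}(M)\subseteq Z_s\subseteq\VR^{2w_s}(M)\subseteq\VR^{2b^2r_s}(M).
\]
Put $Z^r=Z_s$, where $s$ is the largest index with $r_s\leq r$.

\textbf{A small tower.} Let $P_s=\{\bx_s(\sigma):\sigma\in Z_s\}$, ordered by inclusion, with the convention $\bx_0(\{x\})=\{x\}$. The maps $\sigma\mapsto\bx_s(\sigma)$ and $B\mapsto B\cap M$ are order-preserving maps between the face poset of $Z_s$ and $P_s$. They satisfy $\sigma\subseteq\bx_s(\sigma)\cap M$ and $\bx_s(B\cap M)=B$. Hence $\bx_s$ induces a homotopy equivalence $Z_s\to\Delta(P_s)$.

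Define $f_s:P_s\to P_{s+1}$ by $f_s(B)=\bx_{s+1}(B)$. The grids are nested, so $f_s(\bx_s(\sigma))=\bx_{s+1}(\sigma)$. Thus the tower $\Delta(P_*)$ is weakly equivalent to $Z_*$.

For $s\geq1$, a chain in $P_s$ lies in some $Q_s(x)$ and has at most $h+1$ terms. It is determined by the following data for each long side of $Q_s(x)$: the first term, if any, which uses the whole side, and the half used before that. So each $\Delta(P_s)$, including $\Delta(P_0)$, has at most $R=n(2h+4)^h$ simplices.

\textbf{A small filtration.} Let $G_s$ be the order complex of $P_s\sqcup P_{s+1}$, where each part keeps its order and $B\in P_s$ lies below $B'\in P_{s+1}$ when $f_s(B)\subseteq B'$. It has at most $(R+1)^2$ simplices. The map equal to $f_s$ on $P_s$ and to the identity on $P_{s+1}$ dominates the identity, so $G_s$ strongly deformation retracts onto $\Delta(P_{s+1})$.

Let $T_0=\Delta(P_0)$ and $T_s=G_0\cup\dots\cup G_{s-1}$, with consecutive terms glued along $\Delta(P_j)$. Then $T_s$ deformation retracts onto $\Delta(P_s)$. The composites of the $f_j$ define simplicial retractions $T_s\to\Delta(P_s)$, which are therefore homotopy equivalences, and they commute with the structure maps. So the filtration $T_*$ is weakly equivalent to $Z_*$. It has at most $L(R+1)^2\leq2n^2R^2$ simplices.
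\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trade}(2)]
Apply Proposition \ref{prop:grid} with $b=\lfloor c/\sqrt2\rfloor\geq4$. By Remark \ref{rem:nested} we obtain a $c$-approximation. Here $h=O(\log n/\log c)$, so its size is $n^{O(1+\log\log n/\log c)}$.

For the lower bound, Lemma \ref{lem:carry} with $r=0$ gives $S_\infty(n,c)\geq n$. This settles the case $c>\log n$. For $6\leq c\leq\log n$, combine it with part (1), noting that $\log(Cc)=O(\log c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The first claim is trivial if $c>\log n$ and follows from Theorem \ref{thm:trade}(1) otherwise.

Every $n$-point metric space $M$ embeds in Euclidean space with distortion $O(\log n)$ \cite{B}. Every $n$-point Euclidean set embeds with distortion $2$ in a Euclidean space of dimension $d=O(\log n)$ \cite{JL}. Replacing the Euclidean norm by the maximum norm, we embed $M$ in $\ell_\infty^d$ with distortion $\Lambda=O(\log^{3/2}n)$.

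Apply Proposition \ref{prop:grid} to the image, with $b=\lceil\log^{1/5}n\rceil$. Then $h=O(\log n/\log\log n)$, so the size is polynomial. By Remark \ref{rem:nested} the approximation factor is $b\sqrt{2\Lambda}$, which is at most $\log n$ for large $n$.
\end{proof}

\section{An example in Euclidean space, and its optimality}\label{sec:euclid}

A subcomplex of a Vietoris-Rips complex has short edges. Its simplices therefore have small volume without any straightening, and a round sphere can take the place of $N^m$.

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
\textbf{Lower bound.} Taking $r=0$ shows that $E(n,t)\geq n$, so we may assume $t\leq\log n$. Put $D+1=\lfloor\log n/\log(12t)\rfloor$ and $\delta=1/(4t)$. Let $F$ be a maximal subset of the unit sphere $S^D\subset\R^{D+1}$ with mutual distances at least $\delta$. Its open $\delta$-balls cover $S^D$, and $|F|\leq(3/\delta)^{D+1}\leq n$. Add distant points to reach $n$ points. By Remark \ref{rem:pieces} they can be ignored.

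Suppose that the inclusion $\VR^{2\delta}(F)\to\VR^{1/2}(F)$ is homotopic to a map into a subcomplex $K$. Apply Lemma \ref{lem:sample} with $s=1/2$ and with $\pi$ the radial projection. It shows that $\pi\ell:K\to S^D$ is non-zero on $H_D$.

The linear image of a $D$-simplex of $K$ has edges of length at most $1/2$, and hence volume at most $2^{-D}/D!$. It stays at distance at least $1/2$ from the origin, where the derivative of $\pi$ has norm at most $2$. So its image in $S^D$ has volume at most $1/D!$. Comparing the unit ball with an inscribed cube gives $\vol(S^D)\geq(D+1)^{-(D+1)/2}$. By Lemma \ref{lem:count}, the number of simplices of $K$ is at least
\[
D!\,(D+1)^{-(D+1)/2}=D^{(1/2-o(1))D}=n^{(1-o(1))\frac{\log\log n}{2\log(12t)}} .
\]

\textbf{Upper bound.} The case $r=0$ is trivial. Put $u=t/12\geq16$. By \cite{JL}, it suffices to treat $M\subset\R^d$ with $d=O(\log n)$ and the inclusion $\VR^r(M)\to\VR^{6ur}(M)$. Rescale so that $2r=\sqrt d/u$, and let $U$ be the union of the open balls of radius $2r$ about the points of $M$.

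Take a randomly translated unit grid. Call a coordinate of $x\in M$ \emph{near} if it lies within $u^{-1/2}$ of a grid value. This has probability at most $2u^{-1/2}\leq1/2$. By Lemma \ref{lem:tail}, we can fix the grid so that every $x\in M$ has $O(\log n/\log t)$ near coordinates.

Let $P$ be the poset of relatively open faces of the grid that meet $U$. Consider a face that meets the ball about $x$. Each coordinate that is constant on the face and is not near for $x$ contributes more than $1/u$ to a squared distance smaller than $d/u^2$. So there are fewer than $d/u$ such coordinates. Hence every face in $P$ has codimension at most some $h=O(\log n/\log t)$.

The closed unit cubes of the grid that meet one of the balls lie in a ball of radius $2\sqrt d$, whose volume is at most $9^d$. Thus $|P|\leq27^dn$. A chain of faces is determined by its lowest face, together with the step and the side at which each constant coordinate is released, if it is. Therefore $\Delta(P)$ has at most
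\[
27^dn\,(2h+4)^h=n^{O(1+\log\log n/\log t)}
\]
simplices.

For each $\tau\in P$ choose $x(\tau)\in M$ whose ball meets $\tau$. A chain of faces lies in one closed unit cube, so its image has diameter at most $4r+\sqrt d\leq6ur$. We obtain a simplicial map $\Delta(P)\to\VR^{6ur}(M)$. Let $K$ be its image.

It remains to deform the inclusion into $K$. Let $p$ be a point in a simplex $\sigma$ of $\VR^r(M)$, and let $y=\ell(p)\in U$ be its linear image. In the barycentric subdivision of the grid, $y$ is a convex combination with positive coefficients of the barycenters of a chain of faces. The top face of this chain contains $y$, so it belongs to $P$. Deleting the terms not in $P$ and renormalizing gives a point of $\Delta(P)$, which depends continuously on $p$. Let $\theta(p)\in K$ be its image.

All vertices of $\sigma$, and all vertices in the support of $\theta(p)$, lie within $2r+\sqrt d$ of $y$. Together they form a set of diameter at most $4r+2\sqrt d=(4+4u)r\leq6ur$. Hence the straight-line homotopy from the inclusion to $\theta$ stays in $\VR^{6ur}(M)$.
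\end{proof}

\begin{remark}
The sample $F$ of the sphere has a class which only large subcomplexes can represent. Yet the boundary of a single $(D+1)$-simplex, which has fewer than $2^{D+2}$ faces, maps onto that class. This is why Theorem \ref{thm:main}, which allows arbitrary complexes and arbitrary continuous maps, uses negative curvature.
\end{remark}

\end{document}
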